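\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cla}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Mat}{\mathrm{Mat}}

\title{Universal tensor tests for skew-representability:\\ complete graphs and path-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bérczi, Gehér, Imolay, Lovász, Padró, and Schwarcz proved that a connected matroid is representable over a skew field exactly when its tensor product with $U_{2,3}$ can be iterated indefinitely. They asked whether the iteration can be replaced by single tensor products with a sequence of matroids fixed in advance.

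We show that the cycle matroids of complete graphs form such a sequence, and that planar graphs of tree-width at most three already suffice. We then determine which graphs can be used. In every rank at least four, a class of graphic or cographic matroids tests skew-representability if and only if its path-width is unbounded. No class of bounded path-width is a test, whether graphic or not. Rank three is a true exception: every series-parallel class of unbounded path-width characterizes full modular extendability, a property of all rank-3 matroids.
\end{abstract}

\section{Introduction}

A matroid is \emph{skew-representable} if its elements can be mapped to vectors over a skew field so that the rank of each set is the dimension of its span. This property is undecidable~\cite{KPY}, so one looks for infinite families of finite conditions that capture it. Tensor products supply such conditions. A \emph{tensor product} of $M=(E,r_M)$ and $N=(F,r_N)$ is a matroid on $E\times F$ in which every rectangle $X\times K$ has rank $r_M(X)\,r_N(K)$. It need not exist~\cite{LV}, but the Kronecker product provides one whenever $M$ is skew-representable and $N$ is regular.

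Bérczi, Gehér, Imolay, Lovász, Padró, and Schwarcz~\cite[Theorem~1.1]{B} proved a converse. A connected matroid $M$ is skew-representable if and only if, for every $k$, one can tensor it with $U_{2,3}$ successively $k$ times. Equivalently, $M$ has a tensor product with \emph{some} $k$-fold product of copies of $U_{2,3}$, and this second factor may depend on $M$. They asked whether one sequence of second factors can serve for all $M$, and showed that the powers of $U_{2,3}$ cannot provide it~\cite[Remark~5.12 and Section~8, Problem~2]{B}.

\subsection{Our results and techniques}

We call $M$ \emph{compatible} with a class $\cN$ of matroids if it has a tensor product with every member of $\cN$. The class is a \emph{test class in rank $r$} if the connected rank-$r$ matroids compatible with it are exactly the skew-representable ones. It is a \emph{test class} if this holds in every rank. Our first result answers the question above.

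\begin{thm}\label{thm:complete}
For a connected matroid $M$, the following are equivalent.
\begin{enumerate}[label=(\roman*),itemsep=0em]
\item $M$ is skew-representable.
\item $M$ has a tensor product with every regular matroid.
\item $M$ has a tensor product with $M(K_n)$ for every $n$.
\item $M$ has a tensor product with $M(G)$ for every planar graph $G$ of tree-width at most $3$.
\end{enumerate}
\end{thm}

This contains the theorem of~\cite{B}, because $k$ iterations with $U_{2,3}$ force a tensor product with $M(K_{k+2})$ (Remark~\ref{rem:implies}). Connectivity cannot be dropped: the direct sum of the Fano and non-Fano matroids is compatible with every test class, but is not skew-representable.

Once fixed tests are known to exist, one wants to know all of them. Our main result gives the answer for graphs in every rank at least four.

\begin{thm}\label{thm:main}
Let $r\ge4$, and let $\cN$ be a class of matroids, each of them graphic or cographic. Then $\cN$ is a test class in rank $r$ if and only if its members have unbounded path-width.
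\end{thm}

The necessity holds far beyond graphs.

\begin{thm}\label{thm:lower}
Let $\bF$ be a skew field, and let $r\ge3$ and $w\ge0$ be integers. There is a connected rank-$r$ matroid that is not skew-representable, but has a tensor product with every $\bF$-representable matroid of path-width at most $w$. Moreover, every test class has unbounded path-width.
\end{thm}

The next result concerns \emph{fully modular extendable} matroids. These are the matroids in which any pair of flats can be made modular by an extension, and in which this step can be repeated indefinitely. Every rank-3 matroid has this property.

\begin{thm}\label{thm:sp}
Let $\cN$ be a class of series-parallel matroids of unbounded path-width. A matroid is fully modular extendable if and only if it is compatible with $\cN$.
\end{thm}

The non-Desargues matroid therefore passes all series-parallel tests. So neither the bound $r\ge4$ in Theorem~\ref{thm:main} nor the tree-width bound in Theorem~\ref{thm:complete} can be lowered. We do not obtain an exact classification of the test classes in rank three.

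The positive results rest on one operation. Attaching a triangle to each edge of the test graph lets us add the intersection of two flats to $M$, while keeping a tensor product with the original graph. Large path-width only guarantees apex-forests or their duals as minors. These have room for intersections with the original hyperplanes, but not for all intersections. We thus reach an extension that is not known to be modular and merely has finitely many modular hyperplanes. We prove that in rank at least four this already forces representability (Theorem~\ref{thm:hyperplanes}).

For Theorem~\ref{thm:lower}, we use a ring on which ranks are half-integers and which maps to no skew field. A matrix of small path-width over this ring turns out to have integer rank.

\subsection{Related work}

\paragraph{Tensor products and extensions.}
That one tensor product with $U_{2,3}$ yields one extension step is due to Padró~\cite{Padro} and Bérczi et al.~\cite[Theorem~5.1 and Lemma~5.19]{B}. Our Lemma~\ref{lem:step} performs their construction at many edges at once. A fixed sequence of tests for each prescribed characteristic appears in~\cite[Theorem~1.2]{B}. The characteristic sets that can occur were recently classified by Chen, Li, and Wang~\cite{CLW}. Reading series-parallel networks as lattice terms goes back at least to Haiman~\cite{Haiman}.

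\paragraph{Modular flats.}
Geelen and Kapadia~\cite{GK} proved that a vertically 4-connected matroid with a modular plane $PG(2,q)$ is representable over $GF(q)$. In Theorem~\ref{thm:hyperplanes}, no projective plane and no field is given in advance. Both are constructed, by the classical method of composing perspectivities.

\paragraph{Rank functions on rings.}
The ring in Section~\ref{sec:lower} is one of Bergman's constructions~\cite{Berg1,Berg2}. The rank we use on it is the inner rank studied by Schofield~\cite{Scho}. We pass from the ring to a matroid by a von Staudt construction, as in~\cite{KPY}. The idea that bounded width sees only a bounded part of a skew field was suggested by Reutenauer's work on inversion height~\cite{Reu}.

\subsection{Organization}

Section~\ref{sec:prelim} collects the results that we quote. Section~\ref{sec:partial} develops the extension step, and Section~\ref{sec:hyper} proves the theorem on modular hyperplanes. Section~\ref{sec:tests} combines them to prove Theorems~\ref{thm:complete} and~\ref{thm:sp} and the sufficiency in Theorem~\ref{thm:main}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower} and the necessity in Theorem~\ref{thm:main}. Section~\ref{sec:open} lists what remains open.

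\section{Preliminaries}\label{sec:prelim}

\paragraph{General notation.}
We follow Oxley~\cite{Oxley}. Matroids are finite unless stated otherwise, and always have finite rank. Graphs may have parallel edges. We write $X+y$ and $X-y$ for adding and removing an element. We write $Y^K$ for $Y\times K$, omitting braces around singletons. Vector spaces and modules carry their scalars on the right.

\paragraph{Polymatroid functions and tensor products.}
A \emph{polymatroid function} $\psi$ is an integer-valued, increasing, submodular function on the finite subsets of a set, with $\psi(\emptyset)=0$. The quantity $\psi(Y\mid X)=\psi(X\cup Y)-\psi(X)$ does not increase as $X$ grows. We say that $X$ \emph{spans} $Y$ if $\psi(Y\mid X)=0$. Tensor products of polymatroid functions are defined as for matroids.

\begin{prop}[{\cite[Lemmas 2.1, 4.1, 4.2, 4.13 and Proposition 2.4]{B}}]\label{prop:basic}\leavevmode
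\begin{enumerate}[label=(\alph*),itemsep=0em]
\item If $A_1,\dots,A_k$ are disjoint and $\psi(\bigcup A_i)=\sum\psi(A_i)$, then $\psi(W)=\sum\psi(W\cap A_i)$ for every $W\subseteq\bigcup A_i$.
\item A tensor product of $M$ and $N$ contains, as a minor, a tensor product of any given minors of $M$ and $N$. A direct sum has a tensor product with $N$ if and only if each summand does.
\item A skew-representable matroid has a tensor product with every regular matroid.
\item (Las Vergnas) If $P$ is a tensor product of $(E,r_M)$ and $(F,r_N)$, then for $X\subseteq E$ and $J,K\subseteq F$,
\begin{equation}\label{eq:cross}
r_P(E^J\cup X^K)=r_M(E)\,r_N(J)+r_M(X)\bigl(r_N(J\cup K)-r_N(J)\bigr).
\end{equation}
\end{enumerate}
\end{prop}

\begin{prop}[{\cite[Lemma 3.1 and Theorem 3.3]{B}}]\label{prop:fme}
A matroid is fully modular extendable if and only if each of its components has rank $3$ or is skew-representable. In that case it is a restriction of a possibly infinite modular matroid.
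\end{prop}

In the next statement, juxtaposition denotes a set of elements and indices are taken modulo $3$.

\begin{prop}[{\cite[Theorem 7.9]{B}}]\label{prop:des}
If a polymatroid function $\varphi$ has a tensor product with the rank function of $M(K_4)$, then all elements $a_i,b_i,c_i,d$ satisfy
\begin{align*}
&\sum_{i=1}^3\bigl(2\varphi(a_{i+1}a_{i+2}b_{i+1}b_{i+2}c_i)+\varphi(a_id)+\varphi(b_id)+\varphi(c_i)\bigr)\\
&\qquad+\varphi(c_2)+\varphi(a_3b_3c_1)+\varphi(a_1a_2b_1b_2)+\varphi(c_1c_2c_3)\\
&\le2\sum_{i=1}^3\bigl(\varphi(a_{i+1}a_{i+2}c_i)+\varphi(b_{i+1}b_{i+2}c_i)+\varphi(a_ib_id)\bigr)+\varphi(c_1c_2)+4\varphi(d).
\end{align*}
\end{prop}

\paragraph{Path-width.}
The \emph{path-width} of $N=(F,r_N)$ is the least $w$ for which $F$ has an ordering in which every initial segment $K$ satisfies $r_N(K)+r_N(F\setminus K)-r_N(F)\le w$. It is invariant under duality. A matroid is \emph{series-parallel} if each component arises from one element by series and parallel extensions. These are the cycle matroids of graphs of tree-width at most $2$.

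An \emph{apex-forest} is a graph that becomes a forest when one vertex, the apex, is deleted. Its planar duals are outerplanar. Let $\cA$ be the class of cycle matroids of apex-forests, and let $\cA^*$ be the class of their duals.

\begin{prop}[Dang and Thomas~\cite{DT}; Huynh, Joret, Micek, and Wood~\cite{HJMW}]\label{prop:pw}
For every simple apex-forest $G$ and simple outerplanar graph $O$, there is an integer $p$ such that each $2$-connected graph of path-width at least $p$ has $G$ or $O$ as a minor.
\end{prop}

\begin{lem}\label{lem:pw}
Let $\cN$ be a class of graphic or cographic matroids of unbounded path-width. Then the minors of its members include all of $\cA$ or all of $\cA^*$.
\end{lem}
\begin{proof}
Otherwise there are apex-forests $G_1,G_2$ such that neither $M(G_1)$ nor $M^*(G_2)$ is such a minor. Choose a simple apex-forest $G$ with both $G_1$ and $G_2$ as minors. Choose a simple outerplanar graph $O$ with a planar dual of $G$ as a minor.

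If $M(H)$ or $M^*(H)$ belongs to $\cN$, then $H$ has neither $G$ nor $O$ as a minor. So its blocks have path-decompositions with bags of bounded size. Order the edges block by block, and within a block by the first bag containing them. In the block that it splits, an initial segment meets the remaining edges only in vertices of one bag. This bounds the path-width of $M(H)$, a contradiction.
\end{proof}

\paragraph{Projective spaces.}
We use the following classical facts~\cite{BR,HP}. A simple connected matroid of rank at least $3$, possibly infinite, in which every hyperplane meets every line is a projective space. If its rank is at least $4$, or if it is a plane satisfying Desargues's theorem, then it is the projective space of a vector space over a skew field.

An automorphism has \emph{axis} $\ell$ and \emph{center} $z$ if it fixes the hyperplane $\ell$ pointwise and maps each line through $z$ to itself. A plane is \emph{$(z,\ell)$-transitive} if these automorphisms act transitively on $m\setminus(\ell+z)$ for one, and then every, line $m\ne\ell$ through $z$. By Baer's theorem, a plane that is $(z,\ell)$-transitive for all $z$ and $\ell$ is Desarguesian.

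\section{Partial tensor products}\label{sec:partial}

This section shows how to extend $M$ while retaining part of a tensor product. New elements will be available only over some elements of the second factor, so we introduce a version of the tensor product with lists.

\subsection{Definition and basic properties}

Fix a positive integer $r$ and a finite set $S$ with a distinguished element $\top$, which stands for the whole space. Let $N=(F,r_N)$ be a connected matroid of positive rank. Give each $f\in F$ a \emph{list} $S_f$ with $\top\in S_f\subseteq S$, and call $f$ \emph{full} if $S_f=S$. A \emph{partial product} on $N$ is a polymatroid function $\psi$ on $\{s^f\mid f\in F,\ s\in S_f\}$ with two properties.
\begin{enumerate}[label=(T\arabic*),itemsep=0em]
\item $\psi(\top^J)=r\cdot r_N(J)$ for every $J\subseteq F$.
\item $\top^J\cup s^K$ spans $s^f$ whenever $f\in\cl_N(J\cup K)$ and $s$ is in the list of every element of $K+f$.
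\end{enumerate}
In particular, $\top^f$ spans $S_f^f$. We write $\psi_J(W)=\psi(W\mid\top^J)$.

\begin{lem}\label{lem:fiber}
Suppose that some element is full. There is a polymatroid function $\varphi$ on $S$, called the \emph{fiber} of $\psi$, such that $\varphi(\top)=\varphi(S)=r$ and the following hold.
\begin{enumerate}[label=(\alph*),itemsep=0em]
\item If $I$ is independent in $N/J$ and $Y_f\subseteq S_f$ for $f\in I$, then $\psi_J(\bigcup_{f\in I}Y_f^f)=\sum_{f\in I}\varphi(Y_f)$.
\item If $K\subseteq F\setminus J$ and $Y\subseteq S_f$ for all $f\in K$, then $\psi_J(Y^K)=\varphi(Y)\,r_{N/J}(K)$.
\item If $g,h$ are parallel nonloops of $N/J$, $g$ is full, $X\subseteq S$, and $Y\subseteq S_h$, then $\psi_J(X^g\cup Y^h)=\varphi(X\cup Y)$.
\end{enumerate}
In particular, if all elements are full, then $\psi$ is a tensor product of $\varphi$ and $r_N$.
\end{lem}
\begin{proof}
Apply Proposition~\ref{prop:basic}(a) to the sets $\top^J$ and $S_f^f$ for $f\in I$. This gives (a) with $\psi(Y_f^f)$ in place of $\varphi(Y_f)$.

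Suppose that $Y$ is in the lists of two elements $g,h$. Take a circuit $C$ containing both and put $J=C-g-h$. By (T2), we have $\psi(Y^g)=\psi_J(Y^g)=\psi_J(Y^h)=\psi(Y^h)$. So we may define $\varphi(Y)=\psi(Y^g)$ for a full element $g$, and (a) follows.

By (T2), we may replace $K$ by one of its bases in $N/J$ in (b), and $Y^h$ by $Y^g$ in (c). Both statements then follow from (a).
\end{proof}

\begin{lem}\label{lem:circuit}
Let a circuit of $N/J$ be partitioned into nonempty sets $C_1$ and $C_2$. Suppose that the lists on $C_1$ contain $X$, the lists on $C_2$ contain $Y$, and $C_1$ has a full element. Then
\[
\psi_J(X^{C_1}\cup Y^{C_2})\le\varphi(X\cup Y)+(|C_1|-1)\varphi(X)+(|C_2|-1)\varphi(Y).
\]
\end{lem}
\begin{proof}
Let $g\in C_1$ be full and let $h\in C_2$. Put $D_1=C_1-g$, $D_2=C_2-h$, and $W=X^{C_1}\cup Y^{C_2}$. The set $D_1$ is a basis of $C_1$ in $N/(J\cup C_2)$, and symmetrically for $D_2$. Submodularity and Lemma~\ref{lem:fiber}(b) give
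\begin{align*}
\psi_J(\top^{D_1}\mid W)&\ge\psi_{J\cup C_2}(\top^{D_1}\mid X^{C_1})=|D_1|(r-\varphi(X)),\\
\psi_J(\top^{D_2}\mid W\cup\top^{D_1})&\ge\psi_{J\cup C_1}(\top^{D_2}\mid Y^{C_2})=|D_2|(r-\varphi(Y)).
\end{align*}
By Lemma~\ref{lem:fiber}(c), we have $\psi_J(W\cup\top^{D_1\cup D_2})=r(|D_1|+|D_2|)+\varphi(X\cup Y)$. Subtract the two inequalities from this equality.
\end{proof}

\subsection{The extension step}

An element $z$ \emph{resolves} a pair $(X,Y)$ in a polymatroid function $\varphi$ if each of $X$ and $Y$ spans $z$, and $\varphi(z)=\varphi(X)+\varphi(Y)-\varphi(X\cup Y)$.

\begin{lem}\label{lem:step}
Let $F_0\subseteq F$ be a nonempty set of full elements, and let $X,Y\subseteq S$. Obtain $N^+$ from $N$ by parallel connection with a triangle $\{f,f',f''\}$ along each $f\in F_0$. Let $f'$ be full, and let the list of $f''$ contain $Y+\top$. Suppose that $N^+$ has a partial product $\psi$ with fiber $\varphi$.

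Add a new element $z$ to $S$ and to the lists on $F_0$. Then $N$ has a partial product whose fiber $\varphi'$ extends $\varphi$, and in which $z$ resolves $(X,Y)$.
\end{lem}
\begin{proof}
Put $c=\varphi(X\cup Y)$, $W_f=X^{f'}\cup Y^{f''}$, and $W_K=\bigcup_{f\in K}W_f$. For a set $Z$ of old elements lying over $F$ and for $K\subseteq F_0$, define
\[
\psi'(Z\cup z^K)=\psi(Z\cup W_K)-c|K|.
\]
This function is submodular and vanishes on $\emptyset$.

The elements $f',f''$ become parallel nonloops when we contract either $J=E(N^+)-f'-f''$ or $J=\{f\}$. In both cases $\psi_J(W_f)=c$ by Lemma~\ref{lem:fiber}(c). The first case gives $\psi(W_f\mid Z\cup W_K)\ge c$ for $f\notin K$, so $\psi'$ is increasing. The second shows that $\top^f$ spans $z^f$.

Property (T1), and (T2) for $s\ne z$, are inherited. Consider (T2) for $s=z$. It is clear if $f\in K$, and it follows from the last paragraph if $f\in\cl_N(J)$. Otherwise, shrink $K$ so that $K+f$ is a circuit of $N/J$. Then $\bigcup_{k\in K+f}\{k',k''\}$ is a circuit of $N^+/J$. Lemmas~\ref{lem:circuit} and~\ref{lem:fiber}(a) give
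\[
\psi_J(W_{K+f})\le c+|K|\bigl(\varphi(X)+\varphi(Y)\bigr)=c+\psi_J(W_K).
\]
Thus $\top^J\cup z^K$ spans $z^f$, and $\psi'$ is a partial product.

Finally, $\varphi'(z)=\psi(W_f)-c=\varphi(X)+\varphi(Y)-c$. Apply Lemma~\ref{lem:circuit} to the triangle $\{f,f',f''\}$. With $C_1=\{f,f'\}$ it gives $\varphi'(X+z)\le\varphi(X)$, and with $C_1=\{f'\}$ it gives $\varphi'(Y+z)\le\varphi(Y)$.
\end{proof}

\subsection{Initial products and duality}

Let $M=(E,r_M)$ be simple of rank $r\ge3$. Let $S_0$ consist of $\top$, the points of $M$, and the hyperplanes of $M$. Part (b) of the next lemma dualizes the second factor at the cost of exchanging points and hyperplanes.

\begin{lem}\label{lem:initial}
Let $N$ have lists in $S_0$, with at least one full element.
\begin{enumerate}[label=(\alph*),itemsep=0em]
\item If $M$ has a tensor product with $N$, then $N$ has a partial product with fiber $\varphi(Y)=r_M(\bigcup Y)$, where $\top$ is read as $E$.
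\item Suppose that every list is $S_0$ or has two elements. Obtain $\tilde N$ by replacing each full element with parallel copies, one for each $s\in S_0-\top$. If $M$ has a tensor product with $\tilde N^*$, then $N$ has a partial product whose fiber satisfies
\[
\varphi(H)=1,\qquad\varphi(e)=r-1,\qquad e\text{ spans }H\iff e\in H
\]
for all points $e$ and hyperplanes $H$ of $M$.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), let $P$ be the tensor product and put $\psi(Z)=r_P(\bigcup_{s^f\in Z}s\times\{f\})$. Both (T1) and (T2) follow from~\eqref{eq:cross}.

For (b), give the copy belonging to $s$ the list $\{\top,s\}$. Now every element $f$ of the ground set $\tilde F$ of $\tilde N$ has a list $\{\top,s_f\}$. Let $P$ be the tensor product and let $r^*$ be the rank function of $\tilde N^*$. For a set $Z$, let $T_f$ be $\emptyset$ if $\top^f\in Z$, let it be the flat $s_f$ if $Z$ contains $s_f^f$ but not $\top^f$, and let it be $E$ otherwise. Define
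\[
\psi(Z)=r_P\Bigl(\bigcup_fT_f\times\{f\}\Bigr)+\sum_f\bigl(r-r_M(T_f)\bigr)-r\cdot r^*(\tilde F).
\]
Shrinking $T_f$ lowers the first term by at most the drop in $r_M(T_f)$, so it does not lower the right-hand side. That side is submodular in $(T_f)$, since each $T_f$ ranges over a chain. Also $T_f(Z\cup Z')=T_f(Z)\cap T_f(Z')$ and $T_f(Z\cap Z')\supseteq T_f(Z)\cup T_f(Z')$. Hence $\psi$ is a polymatroid function.

Let $J,K$ be disjoint, with $s_f=s$ on $K$. Equation~\eqref{eq:cross} and the identity $r_{\tilde N}(J)=|J|+r^*(\tilde F\setminus J)-r^*(\tilde F)$ give
\[
\psi(\top^J\cup s^K)=r_M(s)\,r_{\tilde N}(J)+\bigl(r-r_M(s)\bigr)\,r_{\tilde N}(J\cup K).
\]
This proves (T1) and (T2) on $\tilde N$, and shows that $\psi(s_f^f)=r-r_M(s_f)$.

Let $f,g$ be parallel copies with $s_f=e$ and $s_g=H$. They form a cocircuit of $\tilde N^*$. By~\eqref{eq:cross}, $e^f$ and $e^g$ span each other over $E^{\tilde F-f-g}$. So the first term of $\psi(\{e^f,H^g\})$ is $r(r^*(\tilde F)-1)+r_M(H+e)$, and therefore $\psi(\{e^f,H^g\})=r_M(H+e)$. This equals $r-1$ exactly when $e\in H$.

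Finally, merge the copies of each full element, keeping one of their elements $\top$. Properties (T1) and (T2) are preserved because the copies are parallel.
\end{proof}

\section{Matroids with modular hyperplanes}\label{sec:hyper}

Here we prove the geometric result that replaces full modular extendability. Let $L$ be a simple, possibly infinite matroid of rank $r$. We write $\langle X\rangle$ for closure and identify flats with restrictions.

A hyperplane $H$ is \emph{modular} if it meets every line. In that case, a flat $X\not\subseteq H$ is covered by the lines joining one point of $X\setminus H$ to $X\cap H$. So $X\cap H$ is a modular hyperplane of $X$. Consequently, for a finite set $\cH$ of modular hyperplanes,
\[
r_A(\cX)=r-r_L\Bigl(\bigcap\cX\Bigr)\qquad(\cX\subseteq\cH)
\]
is the rank function of a matroid $A$, the \emph{arrangement matroid}.

For modular hyperplanes $H,H'$ and a point $p$ outside both, the \emph{perspectivity} $\sigma_p\colon H\to H'$ sends $x$ to $\langle p,x\rangle\cap H'$. It fixes $H\cap H'$ pointwise. It is an isomorphism, because $r_L(X)=r_L(X+p)-1$ for subsets $X$ of either hyperplane.

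\begin{thm}\label{thm:hyperplanes}
Suppose that $r\ge4$ and that $A$ is connected, non-binary, and of rank $r$. Then $L$ and $A$ are skew-representable.
\end{thm}
\begin{proof}
A basis $B=\{H_1,\dots,H_r\}$ of $A$ determines points $b_i=\bigcap_{j\ne i}H_j$. They form a basis of $L$, and $\langle b_i:i\in I\rangle=\bigcap_{j\notin I}H_j$. Call these flats the \emph{coordinate flats} of $B$, and put $\ell_{ij}=\langle b_i,b_j\rangle$. Each coordinate flat is a modular hyperplane in every coordinate flat of $B$ that covers it.

\begin{cla}\label{cl:lines}
Every coordinate line has at least four points. Any two coordinate planes, of the same or of different bases, are isomorphic.
\end{cla}
\begin{proof}[Proof of claim]
Fix $B$, and join $i$ to $j$ if $\ell_{ij}$ has a third point. If $H_i$ and $H_j$ lie in the fundamental circuit of some $H\in\cH\setminus B$, then $b_i,b_j\notin H$. So $H\cap\ell_{ij}$ is a third point. Since $A$ is connected, our graph is connected. If $p\in\ell_{ij}$ and $q\in\ell_{jk}$ are third points, then $\langle p,q\rangle$ meets $\ell_{ik}$ in a third point. So the graph is complete.

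For $i,j\notin I$, the perspectivity from a third point of $\ell_{ij}$ maps $\langle b_k:k\in I+i\rangle$ onto $\langle b_k:k\in I+j\rangle$. Hence coordinate flats of $B$ of equal rank are isomorphic. Two bases that differ in one element share a coordinate line and a coordinate plane. So the same holds for lines and planes of different bases.

As $A$ is non-binary, it has an independent set $I$ of size $r-2$ such that $A/I$ has a $U_{2,4}$-restriction. These four hyperplanes meet the coordinate line $\bigcap I$ in four distinct points.
\end{proof}

\begin{cla}\label{cl:planes}
Every coordinate plane is a projective plane.
\end{cla}
\begin{proof}[Proof of claim]
First let $\pi=\langle b_1,b_2,b_3\rangle$ for an arbitrary basis, and let $x,y\in\ell_{13}-b_1-b_3$. We construct an automorphism of $\pi$ that fixes $b_3$ and each point of $\ell_{12}$, and maps $x$ to $y$. Choose a third point $p\in\ell_{34}$. Put $x'=\langle p,x\rangle\cap\ell_{14}$ and $q=\langle x',y\rangle\cap\ell_{34}$, so that $q\ne b_3,b_4$. Then $\sigma_q^{-1}\sigma_p$ has the required properties, where both perspectivities go from $\pi$ to $\langle b_1,b_2,b_4\rangle$.

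Call these maps, and their analogues with the indices $1,2,3$ permuted, \emph{homologies}. A line of $\pi$ avoiding $b_1,b_2,b_3$ is determined by its points on $\ell_{13}$ and $\ell_{23}$. Homologies move either point freely while fixing the other. So they generate a group that is transitive on these lines.

A connected matroid of rank at least $3$ has a circuit with at least four elements. Hence $A$ has an independent set $I$ of size $r-3$ such that $A/I$ has a $U_{3,4}$-restriction. Take $\pi=\bigcap I$. It has four modular lines $m_1,\dots,m_4$, no three concurrent. Any three of them are the coordinate lines of $\pi$ for some basis. Put $v_{ij}=m_i\cap m_j$.

A line avoiding the vertices of one of the four triangles is an image of the fourth line, and so is modular in $\pi$. A non-modular line must therefore contain a vertex of each triangle. It also contains only one point of each $m_i$. Hence it is one of the three diagonals, say $\langle v_{12},v_{34}\rangle$. By Claim~\ref{cl:lines}, some homology fixes $m_1$ pointwise, fixes $v_{23}$, and moves $v_{34}$ to a fourth point of $m_3$. The image of the diagonal is then a non-modular line that is not a diagonal, which is impossible.

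Thus any two lines of $\pi$ meet. As $\pi$ is connected, it is a projective plane. Claim~\ref{cl:lines} transfers this to all coordinate planes.
\end{proof}

Now fix a basis and put $H=H_r$.

\begin{cla}\label{cl:space}
$H$ is the projective space of $\bF^{r-1}$ for some skew field $\bF$.
\end{cla}
\begin{proof}[Proof of claim]
Let $i,j<r$ be distinct, let $z\in\ell_{ij}$, and let $x,y\in\ell_{ij}\setminus\{z,b_j\}$ be distinct. We first show:
\begin{equation}\label{eq:central}
\text{some automorphism of $H$ with axis $H\cap H_i$ and center $z$ maps $x$ to $y$.}
\end{equation}
In the projective plane $\langle b_i,b_j,b_r\rangle$, choose $p\notin\ell_{ij}\cup\ell_{jr}$. Put $x'=\langle p,x\rangle\cap\ell_{jr}$ and $q=\langle x',y\rangle\cap\langle p,z\rangle$. Then $q\notin\ell_{ij}$ because $y\ne z$, and $q\notin\ell_{jr}$ because $x\ne z$. So $p$ and $q$ define perspectivities $H\to H_i$. The map $\sigma_q^{-1}\sigma_p$ fixes $H\cap H_i$ pointwise and sends $x$ to $y$. It sends each $u\in H$ into $\langle u,p,q\rangle\cap H=\langle u,z\rangle$. This proves~\eqref{eq:central}.

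Let $K$ be a hyperplane of $H$ that misses both $b_i$ and $b_j$. The line $\ell_{ij}$ is cut out of $H$ by $r-3$ modular hyperplanes, so $K$ meets it in a point $x$. Apply~\eqref{eq:central} with $z=b_j$ and $y=b_i$. The image of $K$ contains $b_i$ as well as every $b_k$ that was in $K$. Repeating this step, we move $K$ to a coordinate hyperplane of $H$. So every hyperplane of $H$ is modular in $H$. By Claim~\ref{cl:lines}, $H$ is connected, and hence it is a projective space. This settles $r\ge5$.

Let $r=4$, let $\{i,j,k\}=\{1,2,3\}$, and put $\ell=\ell_{jk}$. By~\eqref{eq:central}, $H$ is $(z,\ell)$-transitive for $z=b_i,b_j,b_k$. The automorphisms with axis $\ell$ and center $b_j$ or $b_k$ generate a group that is transitive on $H\setminus\ell$. Those with axis $\ell_{ij}$ and center $b_j$ preserve $\ell$ and are transitive on $\ell-b_j$. By conjugation, $H$ is $(z,\ell)$-transitive for every $z$. Every line is an image of a coordinate line, so Baer's theorem applies.
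\end{proof}

It remains to embed $L$ in the projective space $\mathbf P$ of $\bF^r$. Put $H'=H_{r-1}$ and choose $p_0\notin H\cup H'$. In $\mathbf P$, choose distinct hyperplanes $\bar H,\bar H'$ and a point $\bar p_0$ outside both. Take an isomorphism $\iota\colon H\to\bar H$ that maps $H\cap H'$ onto $\bar H\cap\bar H'$. Extend it to an isomorphism $H'\to\bar H'$ by requiring $\iota\sigma_{p_0}=\sigma_{\bar p_0}\iota$.

For $p\notin H\cup H'$, the isomorphism $\theta=\iota\sigma_p\iota^{-1}\colon\bar H\to\bar H'$ fixes $\bar H\cap\bar H'$ pointwise. For distinct $x,y\in\bar H\setminus\bar H'$, the lines $\langle x,y\rangle$ and $\langle\theta x,\theta y\rangle$ meet in $\bar H\cap\bar H'$. So the lines $\langle x,\theta x\rangle$ meet pairwise. They span $\mathbf P$, which has rank at least $4$, so they have a common point. This point lies outside $\bar H\cup\bar H'$, and we call it $\iota(p)$. It determines $\sigma_p$, and $\sigma_p$ determines $p$. Thus $\iota$ is injective on $L$.

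\begin{cla}\label{cl:collinear}
The map $\iota$ sends each line into a line.
\end{cla}
\begin{proof}[Proof of claim]
Let $X$ be a rank-$k$ flat contained in neither $H$ nor $H'$, with $X\cap H\ne X\cap H'$. Then $\iota(X\cap H)$ and $\iota(X\cap H')$ span a rank-$k$ subspace, which meets $\bar H$ in $\iota(X\cap H)$. For $x\in(X\cap H)\setminus H'$ and $p\in X\setminus(H\cup H')$, the point $\iota(p)$ is on the line through $\iota(x)$ and $\iota(\sigma_px)$. So this subspace contains $\iota(X)$.

The only lines left to consider are those lines $\ell$ that meet $H\cup H'$ in a single point $z\in H\cap H'$. Choose $a,a'\in H\setminus H'$ not collinear with $z$. The previous paragraph applies to the planes $\langle\ell+a\rangle$ and $\langle\ell+a'\rangle$. Their images span two distinct planes of $\mathbf P$, and both contain $\iota(\ell)$.
\end{proof}

Let $X\not\subseteq H$ be a flat and let $p\in X\setminus H$. The span $\bar X$ of $\iota(p)$ and $\iota(X\cap H)$ has rank $r_L(X)$. For $q\ne p$, put $z=\langle p,q\rangle\cap H$. Claim~\ref{cl:collinear} and injectivity give
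\[
q\in X\iff z\in X\iff\iota(z)\in\bar X\iff\iota(q)\in\bar X.
\]
So every flat is the preimage of a subspace of the same rank; for flats inside $H$ this is immediate. Hence $\iota$ represents $L$.

Finally, the image of each member of $\cH$ spans the kernel of a linear functional. The functionals of $\cX\subseteq\cH$ vanish on $\iota(\bigcap\cX)$, so their rank is at most $r_A(\cX)$. The functionals of a basis of $A$ are independent, as their values on the points $\iota(b_i)$ show. Thus they represent $A$ over the opposite skew field.
\end{proof}

\section{Test classes}\label{sec:tests}

We now prove the positive results. The first subsection treats rank at least four, the second adds rank three, and the third shows what series-parallel tests detect.

\subsection{Apex-forests and their duals}

\begin{thm}\label{thm:apex}
A connected matroid $M$ of rank $r\ge4$ that is compatible with $\cA$ or with $\cA^*$ is skew-representable.
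\end{thm}
\begin{proof}
We may assume that $M$ is simple and non-binary. In the case of $\cA$, let $\cP$ be the set of points of $M$ and $\cH$ its set of hyperplanes. In the case of $\cA^*$, exchange the two. Thus $S_0=\cP\cup\cH+\top$.

Put $S_t=S_0\cup\{z_1,\dots,z_t\}$ and $S_\infty=\bigcup_tS_t$. Fix a sequence of pairs $(X_t,h_t)$ with $X_t\subseteq S_{t-1}$ and $h_t\in\cH$. Choose it so that every pair consisting of a finite subset of $S_\infty$ and a member of $\cH$ occurs.

Given $t$, define graphs $G_t,G_{t-1},\dots,G_0$ in this order. The graph $G_t$ is one edge with an end $a$. To obtain $G_{i-1}$ from $G_i$, add for each edge $av$ a new vertex $v'$ and edges $av'$ and $vv'$. Give $vv'$ the list $\{\top,h_i\}$. All edges at $a$ are full.

The graph $G_0$ is an apex-forest, and remains one when edges at $a$ are replaced by parallel copies. So Lemma~\ref{lem:initial} gives a partial product on $M(G_0)$. Apply Lemma~\ref{lem:step} $t$ times, with $F_0$ the set of edges at $a$. We obtain a polymatroid function on $S_t$ in which $z_i$ resolves $(X_i,\{h_i\})$ for all $i\le t$.

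Its values lie in $\{0,\dots,r\}$, so K\H onig's lemma gives one function $\varphi$ on $S_\infty$ in which all these pairs are resolved. Members of $\cP$ have value $1$, and members of $\cH$ have value $r-1$. Moreover, $h\in\cH$ spans $p\in\cP$ exactly when they are incident in $M$.

Let $L$ be the simplification of the matroid on the elements of value $1$. For $h\in\cH$, let $\hat h$ be the set of points of $L$ spanned by $h$. A basis of $M$ and its fundamental hyperplanes give $p_1,\dots,p_r\in\cP$ and $g_1,\dots,g_r\in\cH$ such that $p_j\in\hat g_i$ exactly when $i\ne j$. Every member of $\cH$ occurs in such a system. Hence $L$ has rank $r$, and the sets $\hat h$ are hyperplanes. They are distinct, since $M$ is simple.

If $x,y$ are distinct points outside $\hat h$, then the element resolving $(\{x,y\},\{h\})$ has value $2+(r-1)-r=1$. It is a common point of $\langle x,y\rangle$ and $\hat h$. So each $\hat h$ is modular. Their arrangement matroid $A$ has rank $r$, since $\hat g_1,\dots,\hat g_r$ are independent in it.

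In the case of $\cA^*$, we claim that $A=M$. We have just seen that bases of $M$ are independent in $A$. Let $X\subseteq E$ have rank $k$, and extend a basis of $X$ to a basis of $M$. The fundamental hyperplanes of the $r-k$ added elements contain $X$. They are independent points of $\bigcap_{e\in X}\hat e$, so $r_A(X)\le k$. Thus $A=M$, and Theorem~\ref{thm:hyperplanes} applies.

In the case of $\cA$, the matroid $M$ is a restriction of $L$. Being non-binary, it has a flat of rank $r-2$ lying in four hyperplanes. These give a $U_{2,4}$-restriction of $A$. Being connected, $M$ has a cocircuit containing any given $p_i$ and $p_j$. If $h$ is its complement, then $\hat g_i$ and $\hat g_j$ lie in the fundamental circuit of $\hat h$. As $A$ is loopless, it follows that $A$ is connected. Theorem~\ref{thm:hyperplanes} applies again.
\end{proof}

\begin{proof}[Proof of the sufficiency in Theorem~\ref{thm:main}]
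Skew-representable matroids are compatible with $\cN$ by Proposition~\ref{prop:basic}(c). Conversely, a matroid compatible with $\cN$ is compatible with $\cA$ or $\cA^*$, by Lemma~\ref{lem:pw} and Proposition~\ref{prop:basic}(b). Now apply Theorem~\ref{thm:apex}.
\end{proof}

\subsection{Complete graphs and planar graphs}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Proposition~\ref{prop:basic} gives (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv). Assume (iv). Matroids of rank at most $2$ are representable. Rank at least $4$ is covered by Theorem~\ref{thm:apex}, since apex-forests are planar and have tree-width at most $2$. So let $M$ be simple of rank $3$.

Repeat the construction in the proof of Theorem~\ref{thm:apex} with three changes. The sequence $(X_t,Y_t)$ runs through all pairs of finite subsets of $S_\infty$. The graph $G_t$ is $K_4$. All edges are full, and $G_{i-1}$ arises from $G_i$ by attaching a triangle to every edge.

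Then $G_0$ is planar and has tree-width $3$. By Lemmas~\ref{lem:initial}(a), \ref{lem:step}, and~\ref{lem:fiber}, we obtain a function on $S_t$ that resolves the first $t$ pairs and has a tensor product with $M(K_4)$. K\H onig's lemma gives a function $\varphi$ on $S_\infty$ that resolves all pairs and satisfies the inequality of Proposition~\ref{prop:des}.

The elements of value $1$ now form, after simplification, a rank-3 matroid containing $M$ in which any two lines meet. It is connected because $M$ is, so it is a projective plane. Take three distinct lines through a point $d$, with distinct points $a_i,b_i\ne d$ on the $i$th line. Put $c_i=\langle a_{i+1},a_{i+2}\rangle\cap\langle b_{i+1},b_{i+2}\rangle$. The point $c_1$ is not on the third line, since it would then equal both $a_3$ and $b_3$. So the left side of the inequality is $40+\varphi(c_1c_2c_3)$, while the right side is at most $42$. Hence $c_1,c_2,c_3$ are collinear. The plane is Desarguesian, and $M$ is skew-representable.
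\end{proof}

For each planar graph $G$, every binary matroid of sufficiently large branch-width has an $M(G)$-minor~\cite{GGW}. This gives the following.

\begin{cor}\label{cor:bw}
Every class of regular matroids of unbounded branch-width is a test class.
\end{cor}

\begin{rem}\label{rem:implies}
Every tensor product of $M(K_n)$ and $U_{2,3}$ has an $M(K_{n+1})$-minor. Let $u,v,w$ be the elements of $U_{2,3}$, and contract $E(K_{n-1})\times\{v\}$. Keep $E(K_n)\times\{u\}$ as the edges of $K_n$. For $i<n$, keep $(\{i,n\},w)$ as the edge $\{i,n+1\}$, and keep $(\{1,n\},v)$ as the edge $\{n,n+1\}$. This minor has rank $n$, and any two edges of a triangle span the third. Hence spanning trees are bases and cycles are dependent, so the minor is $M(K_{n+1})$.

By induction, every $k$-fold tensor product of copies of $U_{2,3}$ has an $M(K_{k+2})$-minor. A connected matroid that can be tensored $k$ times with $U_{2,3}$ has a tensor product with such a $k$-fold product~\cite[Lemma~4.9]{B}. It therefore has one with $M(K_{k+2})$.
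\end{rem}

\subsection{Series-parallel matroids}

\begin{proof}[Proof of Theorem~\ref{thm:sp}]
Suppose that $M$ is compatible with $\cN$. Its components of rank at least $4$ are skew-representable by the sufficiency in Theorem~\ref{thm:main}. So Proposition~\ref{prop:fme} shows that $M$ is fully modular extendable.

Conversely, let $M$ be a restriction of a modular matroid, with lattice of flats $\Lambda$ and rank function $d$. By Proposition~\ref{prop:basic}(b), it is enough to treat a connected series-parallel matroid $N=(F,r_N)$. We construct $\psi_N\colon\Lambda^F\to\bZ$ with three properties.
\begin{enumerate}[label=(\alph*),itemsep=0em]
\item $\psi_N$ is increasing and submodular on the lattice $\Lambda^F$.
\item $\chi_N(Y)=\psi_N(Y)-\sum_fd(Y_f)$ is decreasing.
\item If $Y_f=X$ for $f\in K$ and $Y_f$ is the least flat otherwise, then $\psi_N(Y)=d(X)\,r_N(K)$.
\end{enumerate}
As $d$ is modular, $\psi_N$ is submodular exactly when $\chi_N$ is.

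For $F=\{f\}$, put $\psi_N(Y)=d(Y_f)\,r_N(F)$. Otherwise $N$ arises by a parallel or series extension, with new pair $\{f,g\}$. Obtain $Y^\vee$ and $Y^\wedge$ from $Y$ by dropping $Y_g$ and replacing $Y_f$ with $Y_f\vee Y_g$ and $Y_f\wedge Y_g$, respectively. Define $\psi_N$ by the left column below; the right column then follows from modularity.
\begin{align*}
\text{parallel:}\quad\psi_N(Y)&=\psi_{N\backslash g}(Y^\vee),&\chi_N(Y)&=\chi_{N\backslash g}(Y^\vee)-d(Y_f\wedge Y_g),\\
\text{series:}\quad\psi_N(Y)&=\psi_{N/g}(Y^\wedge)+d(Y_f\vee Y_g),&\chi_N(Y)&=\chi_{N/g}(Y^\wedge).
\end{align*}
Both monotonicity statements are visible from these formulas. Property (c) follows from the rank formulas for parallel and series pairs.

Composing an increasing submodular function with a join-preserving map gives a submodular function. So does composing a decreasing submodular function with a meet-preserving map. The first fact applies to $\psi_N$ in the parallel case, and the second to $\chi_N$ in the series case. This proves (a).

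For $Z\subseteq E\times F$, let $Y_f$ be the closure of $\{e\mid(e,f)\in Z\}$. The map $Z\mapsto Y$ preserves joins. So $Z\mapsto\psi_N(Y)$ is a polymatroid function, and by (c) it is the rank function of a tensor product.
\end{proof}

\section{Classes of bounded path-width}\label{sec:lower}

This section proves Theorem~\ref{thm:lower}. Fix $\bF$, $r$, and $w$, and choose an odd integer $n>2r(w+1)$. We construct a ring, define a rank for vectors over it, and choose a finite set of vectors as our matroid.

\subsection{A ring with half-integer ranks}

We need one theorem on coproducts of rings.

\begin{prop}[{Bergman~\cite[Theorem~2.2]{Berg1}}]\label{prop:bergman}
Let $T$ be the coproduct of rings $T_1,T_2$ over a common skew subfield $\bF$. Call a $T$-module standard if it is a direct sum of modules induced from $\bF$, $T_1$, and $T_2$. Then every submodule of a standard module is isomorphic to a standard module.
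\end{prop}

\begin{lem}\label{lem:ring}
There is a ring $R\supseteq\bF$ with the following properties.
\begin{enumerate}[label=(\alph*),itemsep=0em]
\item Every finitely generated submodule of a free $R$-module is projective.
\item Isomorphism classes of finitely generated projective modules carry an additive function $\rho$ with values in $\frac12\bZ_{\ge0}$ and $\rho(R)=1$. If $\rho(Q)<n/2$, then $\rho(Q)$ is an integer.
\item There are $n\times n$ matrices $A,B$ over $R$, whose entries commute with $\bF$, such that $A^2=0$ and $AB+BA=I$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $T$ be the coproduct of $\Mat_n(\bF)$ and $\Mat_2(\bF)$ over $\bF$. Denote their matrix units by $e_{ij}$ and $f_{ij}$. Then $T\cong\Mat_n(R)$, where $R\supseteq\bF$ is the centralizer of the $e_{ij}$. The elements $A=f_{12}$ and $B=f_{21}$ commute with $\bF$. So do their entries, which proves (c).

Standard $T$-modules are direct sums of copies of $e_{11}T$ and $f_{11}T$. Under Morita equivalence, these two modules correspond to $R$ and to a module $P$ with $P^2\cong R^n$. By Proposition~\ref{prop:bergman}, every submodule of a free $R$-module is a direct sum of copies of $R$ and $P$. This proves (a).

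The two factors of $T$ map naturally to $\Mat_n(\Mat_2(\bF))$, and the two maps agree on $\bF$. We thus get a homomorphism $R\to\Mat_2(\bF)$. Let $\rho(Q)$ be half the length of $Q\otimes_R\Mat_2(\bF)$. Then $\rho(R)=1$ and $\rho(P)=n/2$. If $\rho(Q)<n/2$, then $Q$ has no summand $P$ and is therefore free.
\end{proof}

Let $Q$ be a finitely generated projective module, and let $\alpha$ map it to a free module. By (a), we have $Q\cong\ker\alpha\oplus\alpha(Q)$. In particular, $\ker\alpha$ is finitely generated and
\begin{equation}\label{eq:split}
\rho(Q)=\rho(\ker\alpha)+\rho(\alpha(Q)).
\end{equation}
For a finite subset $X$ of a finitely generated free module $V$, define
\[
\mu(X)=\min\{\rho(Q)\mid X\subseteq Q\subseteq V,\ Q\text{ a finitely generated submodule}\}.
\]
This depends only on the submodule generated by $X$.

\begin{lem}\label{lem:mu}
The function $\mu$ is increasing and submodular, and $\mu(X)\le|X|$. If $V=V_1\oplus V_2$ with free summands and $X_i\subseteq V_i$, then $\mu(X_1\cup X_2)=\mu(X_1)+\mu(X_2)$, where $\mu(X_i)$ is computed in $V_i$. In particular, $\mu(X)=|X|$ if $X$ is part of a basis of $V$.
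\end{lem}
\begin{proof}
Monotonicity is clear. Applying~\eqref{eq:split} to $R^{|X|}\to V$ gives $\mu(X)\le|X|$. Applying it to the difference map $Q_1\oplus Q_2\to V$ gives
\[
\rho(Q_1)+\rho(Q_2)=\rho(Q_1\cap Q_2)+\rho(Q_1+Q_2),
\]
which proves submodularity. In the additivity statement, the inequality $\le$ is clear. For $\ge$, apply~\eqref{eq:split} to the projection to $V_2$ of an optimal $Q$.
\end{proof}

\subsection{The matroid and its tensor products}

Let $\Sigma\subseteq R$ consist of $0$, $1$, the entries of $A$ and $B$, and all partial sums that occur in computing the entries of $A^2$ and $AB+BA$. Its elements commute with $\bF$. Let $E\subseteq R^r$ consist of the unit vectors $\varepsilon_1,\dots,\varepsilon_r$, their sum, and the vectors
\[
(1,a,b,0,\dots,0),\qquad(0,1,c,0,\dots,0)\qquad(a,b,c\in\Sigma).
\]
On subsets of $E$ we have $\mu\le r<n/2$, so $\mu$ is integer-valued there. It defines a matroid $M$ of rank $r$. This matroid is loopless, and the unit vectors with their sum form a spanning circuit. So $M$ is connected.

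\begin{lem}\label{lem:nonrep}
The matroid $M$ is not skew-representable.
\end{lem}
\begin{proof}
Restrict to the vectors supported on the first three coordinates, and suppose that they are represented in $\bK^3$. Any three of $\varepsilon_1,\varepsilon_2,\varepsilon_3,(1,1,1)$ form a basis. So we may assume that these four vectors are represented by themselves.

The vector $(1,a,b)$ forms a basis with $\varepsilon_2,\varepsilon_3$, so its image can be scaled to have first coordinate $1$. The triples $\{(1,a,b),(1,a,b'),\varepsilon_3\}$ and $\{(1,a,b),(1,a',b),\varepsilon_2\}$ have rank at most $2$. Hence this image is $(1,f(a),g(b))$ for maps $f,g\colon\Sigma\to\bK$ that preserve $0$ and $1$. The vector $(0,1,c)$ lies on the line through $\varepsilon_2,\varepsilon_3$ and is not parallel to $\varepsilon_3$. So its image can be scaled to $(0,1,h(c))$.

Since $(1,a,b+ca)=(1,0,b)+(0,1,c)a$, we obtain
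\[
g(b+ca)=g(b)+h(c)f(a)\qquad\text{whenever }a,b,c,b+ca\in\Sigma.
\]
Taking $b=0$ and then $a=1$ or $c=1$ gives $f=g=h$. By the choice of $\Sigma$, it follows that $f(A)^2=0$ and $f(A)f(B)+f(B)f(A)=I$. The first equation says that $f(A)$ has rank at most $n/2$, and the second that it has rank at least $n/2$. This is impossible for odd $n$.
\end{proof}

\begin{lem}\label{lem:narrow}
The matroid $M$ has a tensor product with every $\bF$-representable matroid $N$ of path-width at most $w$.
\end{lem}
\begin{proof}
Let vectors $u_1,\dots,u_m$ spanning $\bF^s$ represent $N$, in an order of width at most $w$. For $v\in R^r$ and $u\in\bF^s$, put
\[
v\otimes u=(uv_1,\dots,uv_r)\in V=(R^s)^r.
\]
A subspace $U\subseteq\bF^s$ gives a free summand $V(U)=(UR)^r$ of $V$, of rank $r\dim U$. Direct sums of subspaces give direct sums of these summands. We show that $\mu$, evaluated on the vectors $v\otimes u_i$ with $v\in E$, defines a tensor product.

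Consider a rectangle $X\times K$, and let $I$ be a basis of $K$. For $\lambda\in\bF$ and $v\in E$, we have $v\otimes(u\lambda)=(v\otimes u)\lambda$. So $X\times K$ and $X\times I$ generate the same submodule. By Lemma~\ref{lem:mu}, the value of $\mu$ on it is $|I|\,\mu(X)$, as required. It remains to show that $\mu(Z)$ is an integer for every set $Z$ of these vectors.

Let $U_i$ be the span of $u_1,\dots,u_i$, and let $U_i'$ be the span of the remaining vectors. Write $U_i'=(U_i\cap U_i')\oplus U_i''$. Then $\dim(U_i\cap U_i')\le w$ and $V=V(U_i)\oplus V(U_i'')$. Let $\pi_i$ be the projection onto the second summand.

Choose $Q\supseteq Z$ with $\rho(Q)=\mu(Z)$, and put $Q_i=Q\cap V(U_i)$. Split $Z$ into $Z_{\le i}$ and $Z_{>i}$ according to the index of the second factor. We have $Z_{>i}\subseteq V(U_i\cap U_i')\oplus\pi_i(Q)$. Together with~\eqref{eq:split}, this gives
\[
\rho(Q_i)+\rho(\pi_i(Q))=\mu(Z)\le\mu(Z_{\le i})+\mu(Z_{>i})\le\mu(Z_{\le i})+rw+\rho(\pi_i(Q)).
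\]
Thus $\rho(Q_i)\le\mu(Z_{\le i})+rw$. On the other hand, $\rho(Q_{i-1})\ge\mu(Z_{\le i-1})\ge\mu(Z_{\le i})-r$, since the vectors with index $i$ lie in $V(u_i\bF)$. By~\eqref{eq:split} again,
\[
\rho(\pi_{i-1}(Q_i))=\rho(Q_i)-\rho(Q_{i-1})\le r(w+1)<n/2.
\]
Lemma~\ref{lem:ring}(b) shows that each of these differences is an integer. As $Q_0=0$ and $Q_m=Q$, their sum is $\mu(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower} and of the necessity in Theorem~\ref{thm:main}]
Lemmas~\ref{lem:nonrep} and~\ref{lem:narrow} prove the first statement of Theorem~\ref{thm:lower}. Taking $\bF=\mathbb Q$ gives the necessity in Theorem~\ref{thm:main}.

Now let $\cN$ be any test class. Each member has a tensor product with every connected skew-representable matroid. By~\cite[Theorem~1.2 and Remark~5.12]{B}, such a matroid is representable over a skew field of characteristic $0$. Any two skew fields of the same characteristic embed in a third~\cite[Chapter~5]{Cohn}, and there are only countably many matroids up to isomorphism. So all members of $\cN$ are representable over one skew field $\bF$. By the first statement, their path-width is unbounded.
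\end{proof}

\section{Discussion and open problems}\label{sec:open}

Skew-representability of connected matroids can be tested against a fixed sequence of graphs, and from rank four on, path-width decides exactly which sequences work. Two parts of the classification are not settled here.

\begin{enumerate}[leftmargin=*,itemsep=0em]
\item Which classes of graphic matroids are test classes in rank three? Unbounded path-width is necessary but not sufficient, by Theorems~\ref{thm:lower} and~\ref{thm:sp}. Unbounded branch-width is sufficient but not necessary, by Corollary~\ref{cor:bw} and Theorem~\ref{thm:complete}. Does unbounded path-width suffice when the graphs are 3-connected?
\item Theorem~\ref{thm:main} uses graphs only through Lemma~\ref{lem:pw}. It says nothing about classes whose minors include neither $\cA$ nor $\cA^*$ but which have unbounded path-width. The uniform matroids are the first example. They are not a test class in rank three~\cite[Theorem~1.3]{B}. Are they a test class in every rank at least four?
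\end{enumerate}

\end{document}
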